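\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Cone-like critical points]{Cone-like critical points in small codimension: a direct proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Funar describes the closed manifolds $M^m$ which map to $N^k$ with finitely many critical points, all cone-like, when $m\leq 2k-1$. We show that its last assertion is false: one such critical point may be necessary although $M$ is not the connected sum of a smooth bundle over $N$ and a homotopy sphere. We give a direct proof of its other two assertions when $m-k\neq 4$. Outside four exceptional pairs of dimensions, $M$ then fibers topologically over $N$, and one critical point suffices. Codimension $4$ is settled only in part.

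\medskip
\noindent Keywords: isolated singularity, contractible manifold, disk bundle, Pontryagin class.

\noindent MSC Class: 57R45, 57R22, 57R70.
\end{abstract}

\maketitle

\section{Introduction and statements}

Throughout, $M^m$ and $N^k$ are closed connected smooth manifolds and $d=m-k$. Write $\varphi(M,N)$ for the least number of critical points of a smooth map $M\to N$. The problem of deciding when $0<\varphi<\infty$ goes back to Church and Timourian \cite{CT}. Andrica and Funar \cite{AF} studied it for $d\leq 3$. The dimensions of the Hopf fibrations were treated in \cite{FPZ,F1}, and examples with $m\geq 2k$ were given in \cite{FP}. We consider the following singularities, introduced by King \cite{King}.

\begin{definition}
An isolated critical point $p$ of $f$ is \emph{cone-like} if it has a compact neighborhood $U$ in $V=f^{-1}(f(p))$ which contains no other critical point, is bounded by a closed smooth submanifold $L\subset V-\{p\}$, and is homeomorphic to the cone on $L$. The \emph{link} $L$ may be empty. Allowing only cone-like critical points in the definition of $\varphi$ gives $\varphi_c$.
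\end{definition}

We work in the range
\begin{equation}\label{range}
2\leq k\leq m\leq 2k-1,\qquad (m,k)\notin\{(2,2),(4,3),(8,5),(16,9)\}.
\end{equation}
In this range, with an extra regularity hypothesis for $(m,k)=(5,3)$, Theorem 1.1 of \cite{F} draws three conclusions from $\varphi_c(M,N)<\infty$:
\begin{enumerate}
\item[(A)] $M$ is the total space of a locally trivial topological fibration over $N$;
\item[(B)] $\varphi_c(M,N)\leq 1$;
\item[(C)] $\varphi_c(M,N)=1$ exactly when $M$ is not a smooth bundle over $N$ but is the connected sum of one with an exotic sphere.
\end{enumerate}

That theorem cannot be proved at full strength, because (C) is false. We prove the following two results in its place. The subscript $\partial$ indicates maps fixing the boundary, and local fibers are defined in Section \ref{local}.

\begin{theorem}\label{main}
Assume \eqref{range}, and let $f:M\to N$ have finitely many critical points, all cone-like. If $d=4$, assume also that their local fibers are diffeomorphic to $D^4$. Then {\rm (A)} and {\rm (B)} hold. If moreover $\pi_{k-2}\Diff_\partial(D^d)=0$, in particular if $d\leq 3$, then {\rm (C)} holds.
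\end{theorem}

\begin{theorem}\label{counter}
Let $i>n\geq 3$ and $(m,k)=(4i,4i-2n)$, so that \eqref{range} holds. There are $M^m$ and $N^k$ with $\varphi_c(M,N)=1$ such that no smooth manifold homeomorphic to $M$ fibers smoothly over $N$. Thus {\rm (C)} fails, for instance in dimensions $(16,10)$.
\end{theorem}

No regularity hypothesis is needed for $(5,3)$. On the other hand, we do \emph{not} prove (A) and (B) for general local fibers when $d=4$.

The argument of \cite{F} does not settle that case either. It rests on Lemma 2.6 there, which claims that every smooth fibration $f:F\times S^{k-1}\to S^{k-1}$ is trivial when $F$ is simply connected and $k\geq3$. The reason given is that $(x,y)\mapsto (x,f(x,y))$ is a local diffeomorphism. Both claims fail when $F=S^3$, $k=3$ and $f$ is the Hopf map applied to $x$. The proof of Theorem \ref{counter} shows that nontrivial bundles occur at critical points even when the local fiber is a disk.

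Our proof of Theorem \ref{main} makes no attempt to trivialize these bundles smoothly. We shrink each local fiber to a disk. The Alexander trick then gives (A). Since all disks in a connected manifold are isotopic, the singularities can be joined and replaced by one cone, which gives (B). Haefliger's unknotting theorem, the Church--Lamotke models and King's classification of germs, all used in \cite{F}, are not needed.

Funar had observed earlier (\cite{F1}, Remark 1.1) that the problem turns on the homeomorphism groups of contractible manifolds. These groups were shown to be weakly contractible by Galatius and Randal-Williams \cite{GRW2} in dimensions at least $6$, and by Krannich and Kupers \cite{KK1} in dimension $5$. Our shrinking step, Proposition \ref{reduce}, follows from the smooth versions of their theorems. As it carries the difficulty, we prove it instead of quoting it. Theorem \ref{counter} is an application of Weiss's work on topological Pontryagin classes \cite{W}, and $M$ is modeled on the bundles constructed there.

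\section{Proof of Theorem \ref{main}}

Besides transversality, isotopy extension and the $h$-cobordism theorem, we use these classical facts.
\begin{itemize}
\item A compact contractible smooth $j$-manifold is a disk if $j\leq3$ (Perelman, for $j=3$), if $j=5$ and its boundary is diffeomorphic to $S^4$, or if $j\geq 6$ and its boundary is simply connected (\cite{Mh}, \S9).
\item The group $\Diff_\partial(D^d)$ is contractible for $d\leq 3$ \cite{S,H}. The group $\Homeo_\partial(D^d)$ is contractible for all $d$, by the Alexander trick.
\item Spaces of collars are weakly contractible \cite{Cerf}.
\end{itemize}

\subsection{Local models for cone-like singularities}\label{local}

Call a compact $m$-manifold $Z$ a \emph{cell} if, after rounding corners, the complement of an interior point is diffeomorphic to $D^m-\{0\}$. A cell is homeomorphic to $D^m$. A boundary connected sum of cells is a cell, since $Z\natural(D^m-\{0\})$ is $Z$ minus a point. All our cells are disks unless $m=4$, and the notion serves only to avoid the smooth Schoenflies problem.

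The next definition is a form of King's adapted neighborhoods in which the corners are kept.

\begin{definition}
A \emph{box} for a smooth map $f:M\to N$, over a closed $k$-disk $D\subset N$, is a cell $Z\subset f^{-1}(D)$ such that:
\begin{enumerate}
\item $f$ is a submersion near $\partial Z$;
\item $\partial Z$ consists of two faces, $E=Z\cap f^{-1}(\partial D)$ and $L\times D$, which meet along $L\times\partial D$, and $f$ is the projection on $L\times D$;
\item the fiber $F$ of the bundle $E\to\partial D$ is contractible.
\end{enumerate}
We call $F$ the \emph{local fiber}. Thus $\partial F=L$, and $E$ is trivialized along its boundary.
\end{definition}

\begin{lemma}\label{box}
In the range \eqref{range}, every cone-like critical point $p$ lies in a box, over an arbitrarily small disk.
\end{lemma}

\begin{proof}
The argument is standard; compare \cite{Ms}, Lemma 11.4, and \cite{F1}, \S2.2. Choose coordinates with $f(p)=0$. Take a compact $m$-dimensional submanifold $O\subset M$ containing no other critical point, with $O\cap V=U$ and $\partial O$ transverse to $V$. For a small disk $D$ around $0$, the manifold $Z=O\cap f^{-1}(D)$ satisfies (1) and (2).

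Ehresmann's theorem gives $Z-U\cong E\times(0,1]$, so $Z$ can be deformed into any neighborhood of $U$. Since $U$ is contractible, some neighborhood of $U$ contracts within $Z$. Hence $Z$ is contractible. As $U-\{p\}$ has codimension $k$, general position shows that $E\simeq Z-U$ is $(k-2)$-connected. If $L=\emptyset$, then $U=\{p\}$ and $E$ is $(m-2)$-connected.

If $d=0$, then $k\geq3$, and the connected covering $Z-\{p\}\to D-\{0\}$ is a diffeomorphism. So $Z$ is a box. From now on let $d>0$.

Suppose that $L=\emptyset$. Then $E$ is a simply connected homotopy sphere, which forces $k\geq3$. By the homotopy exact sequence, the closed orientable manifold $F$ is $(k-3)$-connected and $\pi_{k-2}F=\Z$. So $d$ is $k-1$ or $k-2$. If $d=k-1$, duality gives $H^1(F)=\Z$. Then $k=3$ and $F$ is a closed surface with fundamental group $\Z$, which is impossible. If $d=k-2$, then $F$ is a homotopy sphere, so $E\to S^{k-1}$ has Hopf invariant $\pm1$. By Adams's theorem \cite{A} we have $k\in\{3,5,9\}$, and these pairs $(m,k)$ are excluded.

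Thus $L\neq\emptyset$. The bundle $E\to\partial D$ then has a section, so $F$ is $(k-2)$-connected too. Having nonempty boundary, $F$ has the homotopy type of a complex of dimension at most $d-1\leq k-2$. Hence $F$ is contractible.

It remains to see that $Z$ is a disk. If $m\geq6$, then $k\geq 4$, so $\partial Z-L\simeq E$ is simply connected, and therefore so is $\partial Z$. Otherwise $m\in\{3,5\}$ and $d\leq2$. Then $F\cong D^d$ and $E$ is trivial relative to its boundary, so $\partial Z\cong S^{m-1}$. In both cases the facts listed above apply.
\end{proof}

\begin{remark}
The cone-like hypothesis is used only to make $Z$ contractible. Our proof therefore also applies to every critical point that is regular in the sense of \cite{F}, that is, has a disk as an adapted neighborhood. This is the form in which the hypothesis is used there.
\end{remark}

\subsection{Bundles with contractible fiber, after Galatius and Randal-Williams}

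Let $F$ be a compact contractible smooth manifold of dimension $d\geq5$. Put $L=\partial F$ and $C=F-\Int D^d$. Then $C$ is a simply connected cobordism from $L$ to $S^{d-1}$, and $H_*(C,L)=0$ by duality.

\begin{proposition}\label{reduce}
Let $E\to P=S^{k-1}$ be a smooth $F$-bundle with $\partial E=L\times P$. Then the inclusion of $L\times P$ extends to a smooth embedding $C\times P\to E$ over $P$. The closure of its complement is a bundle with fiber $D^d$.
\end{proposition}

The idea comes from the second proof in \cite{GRW2}: once $2$-disks killing $\pi_1L$ are removed from a fiber, $C$ becomes a collar. We replace the semi-simplicial resolution used there by a finite open cover of $P$, and we reach $d=5$ by adding trivial circles.

\begin{proof}
\emph{Step 1: circles.} Choose disjoint links $J_1,\dots,J_k\subset L$, each of which normally generates $\pi_1L$. Since $C$ is simply connected and $d\geq5$, their components can be joined to $S^{d-1}$ by disjoint embedded annuli. Thickening these gives $R\times[0,1]\subset C$, where $R$ is a tubular neighborhood of $\bigcup J_i$ in $L$. Let $L_0$ and $C_0$ be the closures of $L-R$ and $C-(R\times[0,1])$. For a closed $(d-1)$-manifold $L'\supset L_0$, set
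\[ W(L')=(L'\times[0,1])\cup_{L_0\times\{1\}}C_0 .\]
Then $W(L)\cong C$ relative to $L$. Adding a collar does not change $E$, so it suffices to embed $C_0\times P$ in $E$, over $P$ and relative to $L_0\times P$.

Let $L'$ be obtained from $L$ by surgery inside $R$, with any framings, on a nonempty collection of the links $J_i$. Then $L'$ is simply connected. The cobordism $W(L')$ results from $C$ by the same surgery on every level of $R\times[0,1]$, so it and its other end are simply connected as well. By excision,
\[ H_*(W(L'),L')=H_*(C_0,L_0)=H_*(C,L)=0.\]
Thus $W(L')$ is an $h$-cobordism. We claim that the links can be chosen so that
\begin{equation}\label{product}
W(L')\cong L'\times[0,1]\quad\text{for every such $L'$ which is spin.}
\end{equation}
For $d\geq6$ this is the $h$-cobordism theorem.

For $d=5$ we use its stable form \cite{La,Q}: a simply connected smooth $5$-dimensional $h$-cobordism becomes a product after sufficiently many connected sums with $S^2\times S^2\times[0,1]$ along arcs joining its ends. Only finitely many $W(L')$ occur up to diffeomorphism, so one number $a$ of summands works for all of them. Now enlarge each $J_i$ by $a$ trivial circles, with product annuli in disjoint tubes $D^4\times[0,1]\subset C_0$, and redefine $R$, $L_0$ and $C_0$ accordingly. Surgery on a new circle adds an $S^2$-bundle over $S^2$ as a summand along its tube. If $L'$ is spin, this bundle is trivial. This proves \eqref{product}.

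\smallskip
\emph{Step 2: disks.} Let $\Delta_i$ be a disjoint union of $2$-disks with boundary $J_i$. The fibers $E_t$ are contractible, so there are smooth families of maps $\phi_{i,t}:\Delta_i\to E_t$, $t\in P$, extending the inclusion of $J_i$. We take them to be products in a collar of $L$ and to send interiors to interiors, and we perturb them only away from the boundary. Let $\Omega_i\subset P$ be the open set of those $t$ for which $\phi_{i,t}$ is an embedding whose image misses that of $\phi_{j,t}$ for all $j<i$. We claim that the $\Omega_i$ can be made to cover $P$.

We arrange by induction that $P-(\Omega_1\cup\dots\cup\Omega_i)$ lies in the image of a smooth map $P_i\to P$, where $P_i$ is a countable disjoint union of manifolds of dimension at most $k-1-i$. Start with $P_0=P$. Given $P_{i-1}$, pull the families back to it and consider two kinds of loci:
\begin{itemize}
\item the triples $(t,x,y)$ with $x\in\Delta_i$, $y\in\Delta_j$, $j\leq i$, $x\neq y$ and $\phi_{i,t}(x)=\phi_{j,t}(y)$;
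\item the pairs $(t,\ell)$ with $\ell$ a tangent line of $\Delta_i$ killed by the differential of $\phi_{i,t}$.
\end{itemize}
By parametric transversality, for a generic family $\phi_i$ over $P$ these are manifolds of dimensions at most $\dim P_{i-1}+4-d$ and $\dim P_{i-1}+3-d$. As $d\geq5$, their disjoint union serves as $P_i$. Finally $P_k=\emptyset$, which proves the claim.

\smallskip
\emph{Step 3: embeddings.} Let $\sigma\subset\{1,\dots,k\}$ be nonempty and $t\in\bigcap_{i\in\sigma}\Omega_i$. The disks $\phi_{i,t}(\Delta_i)$, $i\in\sigma$, are then embedded and disjoint. Let $\mathcal E_\sigma(t)$ be the space of embeddings $C_0\to E_t$ which avoid these disks, are the inclusion on $L_0$, and meet $\partial E_t$ only there, transversally.

This space is weakly contractible. Indeed, up to weak equivalence we may replace the complement of the disks by the complement $Q$ of a thin open tubular neighborhood. Then $L'=\partial Q$ is one of the surgered manifolds of Step 1. It is spin, because $E_t$ is parallelizable. The cobordism $W(L')$ is the union of a copy of $C_0$ and a collar on $L'-L_0$. Hence $\mathcal E_\sigma(t)$ is weakly equivalent to the space of embeddings $W(L')\to Q$ relative to $L'$. By \eqref{product}, this is a space of collars.

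Triangulate $P$ so finely that $\sigma(s)=\{i: s\subset\Omega_i\}$ is nonempty for each closed simplex $s$. By isotopy extension, the spaces $\mathcal E_{\sigma(s)}(t)$, $t\in s$, form a trivial bundle over $s$. Over a face $s'$ of $s$ we have $\mathcal E_{\sigma(s')}(t)\subset\mathcal E_{\sigma(s)}(t)$. Induction over the skeleta thus gives a continuous family of embeddings $C_0\to E_t$ which lies in $\mathcal E_{\sigma(s)}(t)$ for $t\in s$. A smooth approximation is the required embedding.

In each fiber, the closure of the complement of $C$ is contractible, by the van Kampen and Mayer--Vietoris theorems. Its boundary is $S^{d-1}$, so it is a disk.
\end{proof}

\subsection{Cutting and pasting boxes}

The values of $f$ deep inside a box play no role. Since $D$ is convex, a map to $D$ prescribed near $\partial Z$ always extends smoothly over $Z$.

\begin{lemma}\label{shrink}
Assume \eqref{range} and $d\geq5$, and let $Z$ be a box over $D$. Then $f$ can be changed inside $Z$ so that its critical points in $Z$ lie in a box $Z'\subset Z$ over $D$ with local fiber $D^d$.
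\end{lemma}

\begin{proof}
Proposition \ref{reduce} embeds $C\times\partial D$ in $E$. So $A=(L\times D)\cup(C\times\partial D)$ lies both in $\partial Z$ and in $\partial(C\times D)$. It is simply connected by van Kampen's theorem, and $H_*(C\times D,A)=0$ by the K\"unneth formula. The rest of the boundary of $C\times D$ is $S^{d-1}\times D$, which is also simply connected. By the relative $h$-cobordism theorem, $C\times D$ is a collar on $A$.

We may therefore embed $C\times D$ in $Z$ as a collar on $A$. By uniqueness of collars, we can make $f$ agree with the projection $C\times D\to D$ near $A$. The closure $Z'$ of the complement is diffeomorphic to $Z$ up to corners. Redefine $f$ to be the projection on $C\times D$, continue it as a product across $S^{d-1}\times D$, and extend it over the rest of $Z'$, leaving it unchanged near $\partial Z$.
\end{proof}

In the next lemma, part (1) is the cone construction of Looijenga \cite{Lo}. Parts (2) and (3) are the disk replacement of \cite{AF,F}.

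\begin{lemma}\label{fill}
Let $Z$ be a box over $D$ with local fiber $D^d$.
\begin{enumerate}
\item The map $f$ can be changed inside $Z$ to a smooth map with at most one critical point in $Z$, which is cone-like.
\item There is a homeomorphism $H:Z\to D^d\times D$ with $\mathrm{pr}_2\circ H=f$ on $\partial Z$.
\item If $E$ is smoothly trivial relative to its boundary and $f$ has no critical points outside $Z$, then $M$ is the connected sum of a smooth bundle over $N$ and a manifold homeomorphic to $S^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $D$ with the unit disk. Near $\partial Z$, lift the radial field $\sum y_j\,\partial/\partial y_j$ to a vector field $v$ pointing outward along both faces. Round the corners by a nearby hypersurface $S\subset\Int Z$ transverse to $v$. It bounds a cell $Z^-$. For an interior point $q$, identify $Z^--\{q\}$ with $S\times(0,1]$ in such a way that $v=t\,\partial/\partial t$ near $t=1$. There $f(x,t)=tf(x,1)$, and $f$ is a submersion. By homogeneity, $(x,t)\mapsto tf(x,1)$ is a submersion on all of $S\times(0,1]$.

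Replace $f$ on $Z^-$ by $(x,t)\mapsto\lambda(t)f(x,1)$ and $q\mapsto0$. Here $\lambda$ is a diffeomorphism of $(0,1]$, equal to the identity near $1$, and so flat at $0$ that the new map is smooth. For example, near $0$ take $\lambda=\sum\epsilon_j\lambda_j$, where $\lambda_j$ is nondecreasing, vanishes near $0$ and has positive derivative on $[1/j,1]$, and the $\epsilon_j>0$ decrease fast enough. The new map is a submersion away from $q$. Its zero set in $Z^-$ is the cone on the smooth manifold $S\cap f^{-1}(0)$.

(2) By the Alexander trick, $E$ is topologically trivial relative to its boundary. This gives a homeomorphism $\partial Z\to\partial(D^d\times D)$ over $D$. Both sides bound topological balls, so it extends by coning.

(3) The homeomorphism of boundaries can now be taken to be a diffeomorphism. Replacing $Z$ by $D^d\times D$ gives a smooth bundle over $N$, from which $M$ is recovered by connected sum with $Z\cup D^m$.
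\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We may assume that $f$ has critical points and that their values are distinct. To separate them, add to $f$, in a chart of $N$, a small vector times a bump function which is $1$ near one cone neighborhood and $0$ near the others. This creates no new critical points.

By Lemma \ref{box}, the critical points lie in boxes $Z_1,\dots,Z_r$ over disjoint disks $D_1,\dots,D_r$. We may assume that all local fibers are disks. This is automatic for $d\leq3$, is a hypothesis for $d=4$, and is achieved by Lemma \ref{shrink} for $d\geq5$.

\smallskip
\emph{Proof of} (A). Define $g:M\to N$ to be $f$ outside the boxes and the map $\mathrm{pr}_2\circ H$ of Lemma \ref{fill}(2) on each box. By Ehresmann's theorem, the closure of $f^{-1}(D_j)-Z_j$ is a product $Y_j\times D_j$, extending the given product structure on $S^{d-1}\times D_j$. Hence $g^{-1}(D_j)\cong(Y_j\cup D^d)\times D_j$ over $D_j$. Over $N-\bigcup\Int D_j$, the map $g=f$ is a smooth bundle. So $g$ is locally trivial.

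\smallskip
\emph{Proof of} (B). The components of the fibers of $g$ form a finite connected covering $\widetilde N$ of $N$. The map $g$ lifts to $\widetilde N$. So does $f$, which is homotopic to $g$ by straight lines within the boxes. Replacing $N$ by $\widetilde N$, we may assume that the fiber $X$ of $f$ over $N-\bigcup D_j$ is connected.

If $r\geq 2$, join $D_1$ to $D_2$ by a $1$-handle $h\cong[0,1]\times D^{k-1}$ in $N$ which misses the other disks. Over $h$, the map $f$ is a trivial $X$-bundle, and the faces of $Z_1$ and $Z_2$ give $D^d$-subbundles over the two ends of $h$. Any two closed $d$-disks in $X$ are isotopic as submanifolds. So these subbundles extend to a $D^d$-subbundle $T\to h$, which we choose to prolong the side faces of the two boxes smoothly.

Now $T$ is a $1$-handle joining $Z_1$ to $Z_2$, so $Z_1\cup T\cup Z_2$ is a cell. Its side face is a bundle over the disk $D_1\cup h\cup D_2$, hence a product. After rounding the corners of this disk, we obtain a single box with local fiber $D^d$ in place of $Z_1$ and $Z_2$. Repeat until one box is left, and apply Lemma \ref{fill}(1).

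\smallskip
\emph{Proof of} (C) \emph{when} $\pi_{k-2}\Diff_\partial(D^d)=0$. By (B) and Ehresmann's theorem, $\varphi_c(M,N)=1$ exactly when $M$ is not a smooth bundle over $N$. Lemma \ref{fill}(3) applies to the last box, so $M$ is the connected sum of a smooth bundle and a topological sphere. If $M$ is not a smooth bundle, this sphere must be exotic. \qed

\section{Proof of Theorem \ref{counter}}

Here $d=2n\geq6$, $m=4i>2d$, and $k=m-d$ is even.

\subsection{Disk bundles and Pontryagin classes, after Morlet and Weiss}

A class $\alpha\in\pi_{k-1}B\Diff_\partial(D^d)$ defines a smooth disk bundle $E_\alpha\to S^{k-1}$, trivialized near its boundary, and a homotopy sphere
\[ \Sigma_\alpha=E_\alpha\cup(S^{d-1}\times D^k).\]
The assignment $\alpha\mapsto\Sigma_\alpha$ is the Gromoll homomorphism to the group $\Theta_{m-1}$ of homotopy spheres, which is finite \cite{KM}.

The Alexander trick identifies $\Sigma_\alpha$ topologically with $\partial(D^d\times D^k)$, over $D^k$. The vertical tangent microbundle of $D^d\times D^k\to D^k$ thereby acquires a vector bundle structure over $\partial(D^d\times D^k)$. It is that of $E_\alpha$ on one face and the product structure on the other. This defines a class
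\[ \mu(\alpha)\in\pi_m(B\Top(d),BO(d)),\]
where $\Top(d)$ is the group of homeomorphisms of $\mathbb R^d$. Recall that the rational Pontryagin classes $p_j$ extend to stable characteristic classes of topological microbundles. We use three known results.

\begin{enumerate}
\item[(i)] The map $\mu:\pi_{k-1}B\Diff_\partial(D^d)\to\pi_m(B\Top(d),BO(d))$ is an isomorphism. This is the effect on homotopy groups of Morlet's equivalence $B\Diff_\partial(D^d)\simeq\Omega_0^d(\Top(d)/O(d))$ (\cite{KS}, Essay V, 3.4).

\item[(ii)] There is $\xi\in\pi_{4i}B\Top(2n)$ with $\langle p_i,\xi\rangle\neq0$. Weiss (\cite{W}, \S6) proved this in a range that includes $n\geq83$, $i=n+1$, which is already enough to refute (C). Krannich and Kupers (\cite{KK2}, Theorem A) proved it for all $n\geq3$ and $i\geq1$.

\item[(iii)] Let $X_g=\sharp_g\, S^n\times S^n$, and let $B_g$ be the classifying space of the group of diffeomorphisms of $X_g$ fixing a disk. Then $\varprojlim_g H^*(B_g;\Q)$ is a polynomial algebra on generators of even degree (\cite{GRW1}, Theorem 1.1). Hence $\varinjlim_g H_j(B_g;\Q)=0$ for odd $j$. Note that $B_0=B\Diff_\partial(D^d)$.
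\end{enumerate}

\subsection{Construction of the example}

By (i) and (ii), we may choose $\alpha$ so that $\mu(\alpha)$ is the image of $\xi$. Rationally, framed bordism is homology, and $k-1$ is odd. So by (iii), $\alpha$ gives a torsion class in $\Omega^{\rm fr}_{k-1}(B_g)$ for some $g$, where $S^{k-1}$ carries the framing that extends over $D^k$. Replacing $\xi$ and $\alpha$ by a nonzero multiple, we may assume that this class vanishes and that $\Sigma_\alpha\cong S^{m-1}$.

A null-bordism is a smooth $X_g$-bundle $M_0\to N_0$ over a compact stably framed manifold with boundary $S^{k-1}$. Discarding closed components, we take $N_0$ connected. Over $S^{k-1}$ the bundle is $(Y\times S^{k-1})\cup E_\alpha$, where $Y=X_g-\Int D^d$. The manifold $M_0\cup(Y\times D^k)$ has boundary $\Sigma_\alpha$, so it can be closed up by a disk $Z$. Put
\[ N=N_0\cup D^k,\qquad M=M_0\cup(Y\times D^k)\cup Z .\]
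Then $N$ is stably parallelizable, and $M$ is connected and oriented. The projections on $M_0$ and $Y\times D^k$ extend to a smooth map $M\to N$ for which $Z$ is a box with local fiber $D^d$. Lemma \ref{fill}(1) gives $\varphi_c(M,N)\leq1$.

As in the proof of (A), Lemma \ref{fill}(2) makes $M$ a topological bundle over $N$. Its vertical tangent microbundle $\tau$ is a vector bundle outside $\Int Z$, so it is classified by a map of pairs
\[ (M,M-\Int Z)\longrightarrow(B\Top(d),BO(d)).\]
By definition, the restriction of this map to $(Z,\partial Z)$ represents $\mu(\alpha)$.

Since $2i>d$, the class $p_i$ vanishes on $BO(d)$, and so lifts to a class $\bar p_i\in H^m(B\Top(d),BO(d);\Q)$. Since $N$ is stably parallelizable, $TM$ is stably isomorphic to $\tau$ as a microbundle. Therefore, for a suitable orientation,
\[ \langle p_i(M),[M]\rangle=\langle p_i(\tau),[M]\rangle=\langle\bar p_i,\mu(\alpha)\rangle=\langle p_i,\xi\rangle\neq0 .\]

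Suppose now that a smooth $m$-manifold $M'$ fibers smoothly over $N$. Then $TM'$ is stably isomorphic to a vector bundle of rank $d<2i$, so $p_i(M')=0$. Rational Pontryagin classes are topological invariants, so $M'$ is not homeomorphic to $M$. In particular $\varphi_c(M,N)=1$, and $M$ is not the connected sum of a smooth bundle over $N$ and a homotopy sphere. \qed

\section{Comments}

In codimension $4$, every step of Section 2 works except the shrinking of the local fibers. If all links are $3$-spheres, the local fibers are homeomorphic to $D^4$ by Freedman's theorem \cite{Fr}. Lemma \ref{fill}(2), and with it (A), then still holds.

For other links a new idea is needed. Two-dimensional disks in a $4$-manifold cannot be separated by general position. Moreover, a diffeomorphism of a contractible $4$-manifold fixing the boundary need not be isotopic to one supported in a disk (see \cite{KMPW} and the introduction of \cite{GRW2}).

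\begin{problem}
Let $F$ be a compact contractible smooth $4$-manifold and $j\geq4$. Is the map $\pi_jB\Diff_\partial(F)\to\pi_jB\Homeo_\partial(F)$ zero?
\end{problem}

A positive answer would give (A) for $d=4$, by the proof above with $F\times D$ in place of $D^d\times D$. Whether (B) always holds for $d=4$ is a separate question, which we also leave open.

\end{document}
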